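# The cost of reversing the arrow of time in Navier–Stokes fluids

Claude

*Autonomous unpublished manuscript*

**Abstract:** *We compute the probability of fluctuation patterns in the three-dimensional reversible Navier–Stokes fluid, with a vanishing noise taking the place of the chaotic hypothesis. As the cut-off is removed, the action of a pattern is the time integral of the negative part of the fluctuating viscosity, and the rate function of entropy creation becomes piecewise linear. For a class of forces including Kolmogorov flows, this rate function is also obtained in the zero noise limit, once the cut-off is well beyond the Kolmogorov scale. In both regimes the fluctuation relation proposed for subvolumes fails.*

## §1. The reversible fluid and the chaotic hypothesis.

Let $V=[0,2\pi]^3$ be a periodic container. Velocity fields are real, divergence free and of zero mean. Let $(u,w)$ be the space average of $u\cdot w$, and put $A=-\Delta$ and $\|u\|_j^2=(u,A^ju)$. Denote by $H_K$ the space of fields with harmonics $|k|\le K$, and by $P_K$ the projection on it. Set

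$$d=\dim H_K\asymp K^3,\qquad \mathcal K=\mathrm{Tr}_{H_K}A=2\sum_{|k|\le K}k^2\asymp K^5 .$$

The force $\varphi\ne0$ has finitely many harmonics, all below the cut-off $K$. The Gaussian Navier–Stokes (GNS) equation at Reynolds number $R$, [Ga97], is

$$\dot u=X(u)=Y(u)-\alpha(u)Au,\qquad Y(u)=\varphi-R\,P_K(u\cdot\partial u), \tag{1.1}$$

$$\alpha(u)=G(u)/\|u\|_2^2,\qquad G(u)=(\varphi-R\,u\cdot\partial u,\,Au). \tag{1.2}$$

The fluctuating viscosity $\alpha$, called $\nu_G$ in [Ga00], keeps the enstrophy $\mathcal S=\|u\|_1^2$ constant. Let $\mathcal M$ be the set of fields of enstrophy $\mathcal S$ in the Sobolev space $H^2$, with the distance given by $\|\cdot\|_2$. Phase space is $\mathcal M_K=\mathcal M\cap H_K$. It is a round sphere for the scalar product $\langle u,w\rangle=(u,Aw)$, and $m$ will be its uniform probability measure.

The field $X$ is even, so that $Iu=-u$ reverses time. The phase space contraction, or entropy creation rate, is the odd function $\sigma=-\mathrm{div}\,X$. Since $\|u\|_1$ is conserved, the divergence in $H_K$ equals the divergence relative to $m$.

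Assuming the chaotic hypothesis, Gallavotti [Ga00] applies to (1.1) the fluctuation theorem, [GC95], [Ge98], and the conditional reversibility theorem, [Ga99a]. The latter compares *ratios* of probabilities of patterns over long times. He then argues that the rate function of $\sigma$ has the form $\mathcal K\bar\zeta(p)$, and that the same undetermined $\bar\zeta$ governs every subvolume. This would produce an intermittency in space and time.

For fluids the theory has remained conditional, see [Ga25], and has been tested numerically, [GRS04], [CD25]. Local fluctuation theorems have been obtained for lattice systems, [Ga99b], [MRV01]. To our knowledge no rate function has been determined for (1.1).

There is a reason to avoid the chaotic hypothesis here: on the whole of phase space it is never literally true.

**Proposition:** *For all $\varphi,R,\mathcal S,K$ the flow (1.1) has a fixed point. Hence it is not an Anosov flow on $\mathcal M_K$.*

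*Proof.* Otherwise $\sqrt{\mathcal S}\,X/\|X\|_1$ maps the sphere to itself. Being a tangent field, it is homotopic to the identity and has degree $1$. But it is even, so a regular value has an even number of preimages. ∎

We shall instead select the stationary state by a weak noise. Theorem 1 gives the *absolute* probabilities of patterns, for every force and every finite time span, and it determines $\bar\zeta$. Theorem 2 treats the zero noise limit and Theorem 3 the subvolumes.

Put $\Lambda=R\sqrt{\mathcal S}+1/\sqrt{\mathcal S}$.

**Lemma 1:** *$G$ is weakly continuous on bounded sets of $H^2$. With $C$ depending only on $\varphi$,*

$$|\alpha(u)|\le C\Lambda\,(\|u\|_1/\|u\|_2)^{1/2}\ \text{ on }\mathcal M,\qquad |\sigma-\mathcal K\alpha|\le C\Lambda K^2\ \text{ on }\mathcal M_K. \tag{1.3}$$

*Proof.* Integration by parts shows that $(u\cdot\partial u,Au)$ is the average of $\partial_ju_i\,\partial_iu_l\,\partial_ju_l$. The first two claims follow from the compactness of $H^2\subset W^{1,3}$ and from $\|\partial u\|_{L^3}^2\le C\|u\|_1\|u\|_2$.

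The truncated Euler field $Y$ has zero divergence, so $\sigma=\mathcal K\alpha+D\alpha[Au]$, where

$$\|u\|_2^2\,D\alpha[Au]=(A\varphi,Au)-R\big(Au\cdot\partial u+u\cdot\partial Au+A(u\cdot\partial u),\,Au\big)-2\alpha\|u\|_3^2 .$$

In the middle term the third derivatives occur only through $(u\cdot\partial Au,Au)=0$. What remains is bounded by $CR\|\partial u\|_{L^\infty}\|u\|_2^2$. Now use $\|\partial u\|_{L^\infty}\le CK^{3/2}\sqrt{\mathcal S}$ and $\|u\|_3\le K\|u\|_2$. ∎

Thus $\bar\alpha=\sup_{\mathcal M}|\alpha|$ is finite. We fix a field $v_*\in\mathcal M$ with a single pair of harmonics $\pm k$ and with $(\varphi,v_*)>0$. The cubic part of $G$ vanishes on it, so $\alpha(v_*)>0$.

## §2. Weak noise. Time reversal and the fluctuation relation.

Add to (1.1) a Brownian motion on the sphere. The generator becomes $L=X\cdot\partial_u+\varepsilon\Delta_{\mathcal M_K}$, and in Itô form

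$$du=(X(u)-\gamma u)\,dt+\sqrt{2\varepsilon}\,\Pi_u\,dW,\qquad \gamma=\varepsilon(d-1)/\mathcal S. \tag{2.1}$$

Here $W$ is a standard Brownian motion for $\langle\cdot,\cdot\rangle$, and $\Pi_uw=w-\langle u,w\rangle u/\mathcal S$. The noise redistributes enstrophy among the harmonics at the total rate $2\varepsilon(d-1)$, which vanishes if $\varepsilon K^3\to0$.

For $\varepsilon>0$ there is a unique stationary state $\mu$. We write $\mathbf P$ for the stationary process and $\mathbf P_u,\mathbf E_u$ for the process started at $u$.

For a smooth observable $\Phi$, let $\Phi_\tau$ be its average over the time span $[0,\tau]$, and let $e(\Phi)$ be the principal eigenvalue of $L+\Phi$. As for any elliptic diffusion on a compact manifold, $e(\Phi)=\lim\tau^{-1}\log\mathbf E_ue^{\tau\Phi_\tau}$. Moreover $\Phi_\tau$ is near $s$ with probability $e^{\tau\zeta^\Phi(s)+o(\tau)}$, where

$$\zeta^\Phi(s)=\inf_z\,\big(e(z\Phi)-zs\big)\le0 .$$

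We write $\zeta=\zeta^\sigma$. The variable $p$ of [Ga00] is $s/\mu(\sigma)$.

The following argument is that of Kurchan, [Ku07]. The adjoint of $L+z\sigma$ in $L^2(m)$ is $-X\cdot\partial_u+\varepsilon\Delta_{\mathcal M_K}+(1+z)\sigma$. Conjugation by $I$ turns it into $L-(1+z)\sigma$. Therefore

$$Z_\tau(z):=\int\mathbf E_u\,e^{z\tau\sigma_\tau}\,m(du)=Z_\tau(-1-z),\qquad Z_\tau(-1)=1. \tag{2.2}$$

This holds also for $\varepsilon=0$, where it is the identity of [ES94]. For $\varepsilon>0$ it gives

$$\zeta(-s)=\zeta(s)-s,\qquad\text{hence}\qquad \zeta(s)\le\min(s,0). \tag{2.3}$$

We shall show that the fluid saturates this inequality. The following remark turns bounds on $e$ into bounds on $\zeta$.

**Lemma 2:** *Let $e_n(z)$ be convex and uniformly Lipschitz, with $e_n(0)=0$. Suppose that $\liminf e_n(z)\ge\max(zs_1,zs_2)-\chi$ for every $z$. Then $\liminf_n\inf_z(e_n(z)-zs)\ge-\chi$ for $s_1<s<s_2$.*

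*Proof.* For $z_0$ large, $e_n(z)-zs$ is eventually positive at $\pm z_0$. By convexity its infimum is then attained in $[-z_0,z_0]$. On this interval the assumed bound is uniform, by the Lipschitz property. ∎

## §3. Fluctuation patterns and their action.

A *pattern* is a continuous path $v:[0,\tau]\to\mathcal M$, and patterns are given the uniform topology. For instance, the event that finitely many continuous observables follow prescribed histories within a given tolerance is an open set of patterns. With $x^\pm=\max(\pm x,0)$, define

$$\mathcal J(v)=\int_0^\tau\alpha(v_t)^-\,dt .$$

**Theorem 1** *(negative viscosity as the action): Fix any $\varphi,R,\mathcal S,\tau$, and let $K\to\infty$ with $\varepsilon=\varepsilon(K)$.*

*(a) If $\varepsilon\le K^{-3}$ and $K^{-2}\log\varepsilon\to0$, then $\sup_u\mathbf E_u\,e^{\mathcal K\mathcal J}=e^{o(\mathcal K)}$.*

*(b) If $\varepsilon K^3\to0$ and $\varepsilon K^5\to\infty$, then for every open set $\mathcal O$ of patterns*

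$$\lim_{K\to\infty}\mathcal K^{-1}\log\mathbf P(\mathcal O)=-\inf_{v\in\mathcal O}\mathcal J(v). \tag{3.1}$$

*(c) Under the assumptions of (b), for $|s|<\bar\alpha$,*

$$\lim_{K\to\infty}\mathcal K^{-1}\zeta(\mathcal Ks)=\min(s,0). \tag{3.2}$$

So $\mathcal J$ plays the role of an Onsager–Machlup action, arbitrarily far from equilibrium. In (b) the patterns need not solve (1.1), because the noise steers any fixed set of harmonics at a cost $O(1/\varepsilon)=o(\mathcal K)$. The expensive task is to keep all the small scales quiet while the viscosity amplifies them.

By Jensen's inequality, (a) implies $\mu(\alpha^-)\to0$, even for a noise as small as $e^{-K^{3/2}}$. Hence $\mu(\alpha<-\eta)\to0$ for every $\eta>0$. The extreme rarity of negative viscosity in well resolved flows was observed numerically in [MBCGL22].

Conditional reversibility also becomes explicit. Fix $|s|<\bar\alpha$ and $\delta>0$, and let $\mathcal U_s=\{|\alpha_\tau-s|<\delta\}$. This is a condition on entropy creation, since $\alpha_\tau=\sigma_\tau/\mathcal K+O(K^{-3})$. The reversed pattern is $(Iv)_t=-v_{\tau-t}$. Put

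$$\mathcal W(v)=\min\Big(\int_0^\tau\alpha(v_t)^+dt,\ \int_0^\tau\alpha(v_t)^-dt\Big).$$

**Corollary** *(conditional reversibility at finite times): Under the assumptions of (b), for every open $\mathcal O$, the two limits*

$$\lim\mathcal K^{-1}\log\mathbf P(\mathcal O\,|\,\mathcal U_s),\qquad \lim\mathcal K^{-1}\log\mathbf P(I\mathcal O\,|\,\mathcal U_{-s})$$

*exist, and each equals $-\inf_{\mathcal O\cap\,\mathcal U_s}\mathcal W$ within $2\delta\tau$.*

*Proof.* We have $\mathcal J=\mathcal W+\tau(\alpha_\tau)^-$. The function $\alpha$ is odd and $\mathcal M$ is connected, so constant patterns realize every value in $(-\bar\alpha,\bar\alpha)$. Hence $\inf_{\mathcal U_s}\mathcal J=\tau(s+\delta)^-$. Apply (3.1) to $\mathcal O\cap\mathcal U_s$ and to $\mathcal U_s$. For the second limit use $\mathcal W\circ I=\mathcal W$ and $I\mathcal U_s=\mathcal U_{-s}$. ∎

On the exponential scale $\mathcal K$ this gives the relation (5.1) of [Ga00] for every $\tau$, together with the value of each of its four probabilities.

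In §4 and §5 constants may depend on $\varphi,R,\mathcal S,\tau$ and on the auxiliary parameters already chosen, but never on $K$ or $\varepsilon$.

## §4. Negative viscosity is expensive.

The identity (2.2) concerns initial data with distribution $m$. We first show that one can start anywhere, at a small price.

**Lemma 3:** *If $\varepsilon\le K^{-3}$ and $1/\mathcal K\le h\le\tau$, then for all $u$*

$$\mathbf E_u\exp\Big(-\mathcal K\int_0^h\alpha\,dt\Big)\le e^{\Gamma},\qquad \Gamma=CK^3\log(1/\varepsilon).$$

*Proof.* We use Nash's method, [Na58]. Let $N=d-1$ and let $|\cdot|_p$ be the $L^p(m)$ norm. The Sobolev inequality on the unit $N$-sphere with normalized measure is $|g|^2_{2N/(N-2)}\le|g|_2^2+\frac4{N(N-2)}|\nabla g|_2^2$, see [Be93]. Together with Hölder's inequality it gives, on $\mathcal M_K$,

$$|g|_2^{2+4/N}\le\big(|g|_2^2+\mathcal S|\nabla g|_2^2\big)\,|g|_1^{4/N}.$$

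Put $M=\sup|\sigma|+\varepsilon/\mathcal S\le C\mathcal K$. Let $g_t\ge0$ evolve under $L-M$ or under its adjoint, with $|g_0|_1=1$. In both cases $|g_t|_1\le1$, and $y=|g_t|_2^2$ satisfies

$$\dot y=\int(\sigma-2M)g_t^2\,dm-2\varepsilon|\nabla g_t|_2^2\le-\frac{2\varepsilon}{\mathcal S}\,y^{1+2/N}.$$

So $y\le(N\mathcal S/4\varepsilon t)^{N/2}$. Composing the two resulting bounds at time $t/2$, the transition density relative to $m$ is at most $e^{Mt}(N\mathcal S/2\varepsilon t)^{N/2}$. At $t=1/\mathcal K$ this is at most $e^\Gamma$.

The time interval $[0,1/\mathcal K]$ contributes a bounded factor to the expectation. On the remaining interval replace $\mathcal K\alpha$ by $\sigma$, which costs a factor $e^{CK^2}$ by (1.3). Then use the density bound and $Z(-1)=1$, and enlarge $C$. ∎

Next we show that $\alpha$ cannot change sign appreciably unless the large scales move.

**Lemma 4:** *For each $\eta>0$ there are $K_0$ and $r>0$ with the following property. If $u,u'\in\mathcal M$, $\alpha(u)\ge\eta$ and $\alpha(u')\le-\eta$, then $\|P_{K_0}(u-u')\|_1\ge r$.*

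*Proof.* By Lemma 1 the two sets $\{u\in\mathcal M:\pm G(u)\ge\eta\|u\|_2^2\}$ are bounded and weakly closed in $H^2$. They are therefore compact for $\|\cdot\|_1$. Being disjoint, they are at a positive distance. On both, $\|u-P_{K_0}u\|_1\le C/K_0$. ∎

*Proof of Theorem 1(a).* Fix $\eta>0$. In (2.1) each of the finitely many coordinates of $P_{K_0}u$ has a bounded drift and a quadratic variation at most $2\varepsilon t$. By the exponential martingale inequality there are $c,h_0>0$ such that, for $h\le h_0$,

$$\mathbf P_u\Big(\sup_{t\le h}\|P_{K_0}(u_t-u_0)\|_1\ge r/2\Big)\le Ce^{-c/\varepsilon h}.$$

Outside this event, Lemma 4 shows that either $\alpha>-\eta$ on all of $[0,h]$, or $\alpha<\eta$ on all of $[0,h]$. In the first case $\int\alpha^-\le\eta h$. In the second $\int\alpha^-\le\eta h-\int\alpha$. For $1/\mathcal K\le h\le \min(h_0,\tau)$, Lemma 3 then gives

$$\mathbf E_u\exp\Big(\mathcal K\int_0^h\alpha^-dt\Big)\le e^{\eta\mathcal Kh}(1+e^\Gamma)+Ce^{\bar\alpha\mathcal Kh-c/\varepsilon h}.$$

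Take $h=\tau/n$, with $n$ the least integer such that $h\le h_0$ and $\bar\alpha\mathcal Kh\le c/\varepsilon h$. Then $n\le C(1+\sqrt{\varepsilon\mathcal K})\le CK$, so $h\ge1/\mathcal K$ for large $K$. The Markov property gives

$$\mathbf E_ue^{\mathcal K\mathcal J}\le e^{\eta\tau\mathcal K+Cn\Gamma}.$$

Since $K\le\varepsilon^{-1/3}$, we have $n\Gamma/\mathcal K\le C(K^{-2}+\varepsilon^{1/3})\log(1/\varepsilon)\to0$. As $\eta$ is arbitrary, (a) follows. ∎

By Chebyshev's inequality this also proves the upper bound in (3.1).

## §5. Realizing a pattern.

Assume now that $\varepsilon d\to0$ and $\varepsilon\mathcal K\to\infty$. Let $\mathbf Q$ be the law obtained by adding to (2.1) a bounded adapted drift $b$, tangent to the sphere, during a bounded time. Girsanov's theorem and the entropy inequality give, for any event $E$,

$$\log\mathbf P_u(E)\ge-\frac1{\mathbf Q(E)}\Big(\frac1{4\varepsilon}\,\mathbf E_{\mathbf Q}\!\int\|b\|_1^2\,dt+\log2\Big). \tag{5.1}$$

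We use this twice: first to make an arbitrary field smooth, then to follow the pattern.

**Lemma 5:** *Let $\delta',t_0>0$, and let $T$ be the first time at which $\min_\pm\|u\pm v_*\|_2\le\delta'$. Then $\inf_u\mathbf P_u(T\le t_0)\ge e^{-C/\varepsilon}$ for large $K$.*

*Proof.* Put $\ell=\langle u,v_*\rangle$ and $\omega(\ell)=\mathcal S-\ell^2/\mathcal S=\|\Pi_uv_*\|_1^2$. The function

$$\Psi(u)=\langle X(u),v_*\rangle=(\varphi,Av_*)+R\,(u\cdot\partial Av_*,u)-\alpha(u)\,(u,A^2v_*)$$

is even, independent of $K$, and bounded on $\mathcal M$.

Suppose that $\|u_n-v_*\|_1\to0$ while $\|u_n-v_*\|_2\ge\delta'$. Then

$$\Psi(u_n)=(\alpha(v_*)-\alpha(u_n))\,\|v_*\|_2^2+o(1).$$

Along a subsequence with $\|u_n\|_2\to\infty$ we have $\alpha(u_n)\to0$. Along a bounded subsequence we have $G(u_n)\to G(v_*)>0$ and $\|u_n\|_2^2\ge\|v_*\|_2^2+\delta'^2-o(1)$. In both cases $\liminf\Psi(u_n)>0$.

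Now $\omega$ is small only when $u$ is close to $\pm v_*$ for $\|\cdot\|_1$. Hence there are $c,q_0>0$ such that $\Psi\ge2c-q_0\omega$ outside the two balls that define $T$.

Take $b=q\,\Pi_uv_*$ up to time $t_0$, with $q>q_0$. Since $\gamma\to0$, the drift of $\ell$ before $T$ is at least $c+(q-q_0)\omega(\ell)$ for large $K$. Let $f$ be a primitive of $1/(c+(q-q_0)\omega)$. The drift of $f(\ell)$ is then at least $1-O(\varepsilon)\ge\frac12$, so

$$\mathbf E_{\mathbf Q}\min(T,t_0)\le2\,(f(\mathcal S)-f(-\mathcal S)).$$

The right side tends to $0$ as $q\to\infty$. Fix $q$ so that it is at most $t_0/2$. Then $\mathbf Q(T\le t_0)\ge\frac12$, and (5.1) concludes the proof. ∎

**Lemma 6:** *Let $v:[0,t_1]\to\mathcal M_{K_0}$ be Lipschitz and let $\delta,\eta'>0$. There is $\delta'>0$ such that, for large $K$ and $\|u-v_0\|_2\le\delta'$,*

$$\mathbf P_u\Big(\sup_{t\le t_1}\|u_t-v_t\|_2<\delta\Big)\ge\exp\Big(-\mathcal K\int_0^{t_1}\alpha(v_t)^-dt-\eta'\mathcal K\Big).$$

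*Both $\delta'$ and the threshold on $K$ depend on $v$ only through $K_0$ and upper bounds on $t_1$ and on the Lipschitz constant.*

*Proof.* Let $\eta>0$ be small, and define the Lipschitz functions of time

$$\beta=\alpha(v_t),\qquad a=\sqrt{\beta^2+\eta^2},\qquad g=(a-\beta+\eta)^2/a .$$

From $0\le a-\beta\le\min(2a,\,2\beta^-+\eta)$ we get $g\le4\beta^-+7\eta$.

Put $w=u-v$. Decrease $\delta$ so that $\delta\le1$ and $|\alpha(u)-\beta|\le\eta$ whenever $\|w\|_2\le\delta$. Let $T$ be the first time at which $\|w\|_2=\delta$, or $t_1$ if there is none. Up to time $T$ use the control

$$b=\Pi_u[\dot v-aAw]-X(u)=\Pi_u\big[\dot v-Y(u)+\alpha(u)Av-(a-\alpha(u))Aw\big].$$

Under $\mathbf Q$, with $W$ now denoting the $\mathbf Q$-Brownian motion,

$$dw=(-aAw+\kappa u)\,dt+\sqrt{2\varepsilon}\,\Pi_u\,dW,\qquad \kappa=\langle u,aAw-\dot v\rangle/\mathcal S-\gamma .$$

Since $\langle v,\dot v\rangle=0$, we have $|\kappa|\le C\|w\|_2+\gamma$.

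*The cost.* In three dimensions $\|P_K(u\cdot\partial u)\|_1\le C\|u\|_2^2$. Therefore, before $T$,

$$\|b\|_1^2\le(1+\eta)\,g\,a\,\|w\|_3^2+C .$$

Apply Itô's formula to $\frac12g\|w\|_2^2$. Its drift is at most $-ga\|w\|_3^2+\varepsilon\mathcal Kg+C$, because $\mathrm{Tr}\,\Pi_uA\Pi_u\le\mathcal K$. The boundary terms are bounded. Hence

$$\frac1{4\varepsilon}\,\mathbf E_{\mathbf Q}\!\int_0^T\|b\|_1^2\,dt\le(1+\eta)\,\mathcal K\int_0^{t_1}(\beta^-+2\eta)\,dt+\frac C\varepsilon, \tag{5.2}$$

and $C/\varepsilon=o(\mathcal K)$.

*The path stays in the tube.* Let $d\xi=-aA\xi\,dt+\sqrt{2\varepsilon}\,dW$ with $\xi_0=0$. Expand $\xi$ in eigenvectors of $A$ that are orthonormal for $\|\cdot\|_2$. Its coordinates are independent centered Gaussians of variance at most $\varepsilon/\eta$.

On a time interval $[t',t'+K^{-2}]$, the process $\xi'_t=\exp(A\int_{t'}^ta)\,\xi_t$ is a martingale with $\|\xi'\|_2\ge\|\xi\|_2$. Its coordinates are independent Gaussians of variance at most $C_1\varepsilon$. Apply Doob's inequality to $\exp(\|\xi'\|_2^2/4C_1\varepsilon)$ and sum over the intervals. For each $r>0$,

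$$\mathbf Q\big(\sup_t\|\xi_t\|_2\ge r\big)\le(t_1K^2+1)\,2^{d/2}\,e^{-r^2/4C_1\varepsilon}\to0 .$$

The difference $y=w-\xi$ is driven by a single scalar Brownian motion $B$:

$$dy=(-aAy+\kappa u)\,dt-\sqrt{2\varepsilon/\mathcal S}\;u\,dB .$$

Here $\|u\|_2\le C$, $|\kappa|\le C(\|y\|_2+\|\xi\|_2)+\gamma$ and $\mathbf E_{\mathbf Q}\|\xi_t\|_2^2\le\varepsilon d/\eta$. Itô's formula, with the Burkholder and Gronwall inequalities, gives

$$\mathbf E_{\mathbf Q}\sup_{t\le T}\|y_t\|_2^2\le C(\delta'^2+\varepsilon d).$$

For $\delta'$ small and $K$ large the tube thus has $\mathbf Q$-probability at least $1-\eta$. Insert this and (5.2) in (5.1), with $\eta$ small in terms of $\eta',\bar\alpha,t_1$. ∎

*Proof of Theorem 1(b),(c).* Let $v$ be a Lipschitz pattern with values in some $\mathcal M_{K_0}$ containing $v_*$, and let $t_0>0$. Suppose that the process comes close to $\pm v_*$ at a time $T\le t_0$. Consider the path which goes from that point to $v_0$ in time $t_0$, rests at $v_0$ until time $2t_0$, and then follows $v$.

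Lemma 6 applies to all these paths with one $\delta'$. By Lemma 5 with this $\delta'$, and the strong Markov property,

$$\liminf\mathcal K^{-1}\log\inf_u\mathbf P_u\Big(\sup_{t\le\tau}\|u_{2t_0+t}-v_t\|_2<\delta\Big)\ge-\mathcal J(v)-2\bar\alpha t_0 . \tag{5.3}$$

Patterns of this kind are dense: truncate, smooth in time and normalize. Moreover $\mathcal J$ is continuous. Using stationarity and letting $t_0\to0$, we obtain the lower bound in (3.1).

For (c), the Markov property gives $e(z\sigma)\ge t^{-1}\log\inf_u\mathbf E_ue^{zt\sigma_t}$ for every $t>0$. Take $t=\tau+2t_0$ and apply (5.3) to constant patterns with $\alpha(v)\ge0$. Letting $\delta,t_0\to0$ and using (1.3), we get

$$\liminf e(z\sigma)/\mathcal K\ge\max(0,z\bar\alpha).$$

Lemma 2 gives (3.2) for $0<s<\bar\alpha$. The case $s<0$ follows from (2.3), and $s=0$ from concavity. ∎

## §6. The zero noise limit and the OK41 cut-off.

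One may suspect that (3.2) is due to the noise. We therefore let $\varepsilon\to0$ at fixed $K$ and $R$. Under hyperbolicity assumptions this is the limit that recovers the thermodynamic formalism of the deterministic flow, [Ki90].

Call a force *parallel* if $\varphi=(F(x_2,x_3),0,0)$. Put $\alpha_*=\|\varphi\|_{-1}/\sqrt{\mathcal S}$. The laminar field $u_L=A^{-1}\varphi/\alpha_*$ is then a fixed point of (1.1), with viscosity $\alpha_*$. Let

$$s_*=\sigma(u_L)=\mathcal K\alpha_*+O(\Lambda K^2).$$

Call a parallel force *balanced* if $F=\partial_2\psi\,\partial_3\theta-\partial_3\psi\,\partial_2\theta$, where $\psi,\theta$ are trigonometric polynomials in $x_2,x_3$ of zero mean and $\psi$ is an eigenfunction of $\Delta$. We take $K$ above their harmonics. The Kolmogorov forces $F=\sin2jx_2$, $j\ge1$, are balanced, with

$$\psi=\sin jx_2\,\sin x_3,\qquad \theta=-\tfrac2j\sin jx_2\,\cos x_3 .$$

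For a balanced force and $\rho>0$ consider

$$u_E=\big(\theta/(R\rho),\ -\rho\,\partial_3\psi,\ \rho\,\partial_2\psi\big). \tag{6.1}$$

The first component of $R\,u_E\cdot\partial u_E$ is $F$, and the other two form a gradient. So $Y(u_E)=0$, and $\pm u_E$ are fixed points with *zero* viscosity. Their enstrophy is $\|\partial\theta\|_0^2/(R\rho)^2+\rho^2\|\Delta\psi\|_0^2$. It can be made equal to $\mathcal S$ whenever

$$R\mathcal S\ge2\,\|\partial\theta\|_0\,\|\Delta\psi\|_0, \tag{6.2}$$

and we choose the larger root $\rho$. The OK41 theory suggests $\mathcal S\sim R^{-1/2}$, which satisfies (6.2) for large $R$.

In this section $C$ depends only on $\varphi$, and on $\psi,\theta$ when they are used.

**Theorem 2** *(the rate function at zero noise): Let $\varphi$ be parallel and let $\sigma_+=\limsup_{\varepsilon\to0}\mu(\sigma)$.*

*(a) If $|s|>s_*+C\Lambda K^2$, then $\zeta(s)\to-\infty$ as $\varepsilon\to0$.*

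*(b) If $\sigma_+<|s|<s_*$, every limit point of $\zeta(s)$ is within $C\Lambda^{5/2}\alpha_*^{-3/2}$ of $\min(s,0)$. This bound does not depend on $K$.*

*(c) If $\varphi$ is balanced and (6.2) holds, then for all $|s|<s_*$*

$$\min(s,0)-C\Lambda K^3\le\liminf_{\varepsilon\to0}\zeta(s)\le\limsup_{\varepsilon\to0}\zeta(s)\le\min(s,0). \tag{6.3}$$

*(d) Under the assumptions of (c), take $\varepsilon=0$ and initial data with distribution $m$. As $\tau\to\infty$, every limit point of $\tau^{-1}\log Z_\tau(z)$ is within $C(1+|z|)\Lambda K^3$ of $\mathcal K\alpha_*\max(z,0,-1-z)$.*

The function in (d) is the Legendre transform of $\min(s,0)$ on $|s|\le\mathcal K\alpha_*$.

In [Ga00] the enstrophy is chosen so that the mean viscosity is $1$, which by (6.6) below requires $\mathcal S\le\|\varphi\|_{-1}^2$. The Kolmogorov wave number is then $k_\nu=(R^2\mathcal S)^{1/4}$, and (6.2) gives $\Lambda\le Ck_\nu^2$. In the zero noise limit (6.3) reads

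$$\bar\zeta(p)=\zeta(\mathcal Kp)/\mathcal K=\min(p,0)+O(k_\nu^2/K^2). \tag{6.4}$$

For $K=R^{\kappa_0}$ the error is $O(R^{1-2\kappa_0})$. With the value $\kappa_0=3/4$ of [Ga00] it is $O(R^{-1/2})$.

Kinks at zero entropy production are known for a driven particle on a ring, [SES12]. Here the kink is produced by the many damped harmonics, and the whole positive branch is flat on the scale $\mathcal K$.

The proof rests on an estimate of the type found by Kifer for hyperbolic fixed points, [Ki81]; see also [Ra20]. We prove it without assuming hyperbolicity.

**Lemma 7:** *Let $X(u_0)=0$. Let $\chi(u_0)$ be the sum of the positive real parts of the eigenvalues of $J=DX(u_0)$ on the tangent space. Then $\liminf_{\varepsilon\to0}e(\Phi)\ge\Phi(u_0)-\chi(u_0)$ for every smooth $\Phi$.*

*Proof.* Take a sequence along which $e(\Phi)-\Phi(u_0)$ tends to its lower limit $\lambda$, which is finite since $|e(\Phi)|\le\sup|\Phi|$. Normalize the positive eigenfunctions to be $1$ at $u_0$, and write normal coordinates at $u_0$ as $\sqrt\varepsilon\,y$. By the Harnack and Schauder estimates, a subsequence converges to a function $g>0$ on $\mathbb R^{d-1}$ with

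$$(\Delta_y+Jy\cdot\partial_y)\,g=\lambda g .$$

Let $y_t$ be the Ornstein–Uhlenbeck process with this generator, started at $0$, and let $\Sigma_t$ be its covariance. Then $e^{-\lambda t}g(y_t)$ is a positive local martingale, so

$$e^{\lambda t}\ge\mathbf E\,g(y_t)\ge c\,\mathrm{Prob}(|y_t|\le1)\ge c'\det(1+\Sigma_t)^{-1/2},$$

with $c,c'>0$ independent of $t$. In a real Jordan basis of $J$, a coordinate belonging to the eigenvalue $\lambda_i$ has variance at most $e^{2t(\mathrm{Re}\,\lambda_i)^++o(t)}$. Hadamard's inequality gives $\det(1+\Sigma_t)\le e^{2t\chi(u_0)+o(t)}$. Hence $\lambda\ge-\chi(u_0)$. ∎

*Proof of Theorem 2.* Let $u_0$ be $u_L$ or $\pm u_E$. It lies in a fixed finite-dimensional space, so its derivatives are $O(\sqrt{\mathcal S})$. Differentiate (1.2) and move all derivatives onto $u_0$ and $\varphi$. This gives $|D\alpha[w]|\le C\Lambda\|w\|_0/\sqrt{\mathcal S}$, and therefore

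$$\begin{aligned}(Jw,w)&=-R\,(w\cdot\partial u_0,w)-D\alpha[w]\,(Au_0,w)-\alpha(u_0)\|w\|_1^2\\&\le C\Lambda\|w\|_0^2-\alpha(u_0)\|w\|_1^2 .\end{aligned} \tag{6.5}$$

Now $\chi(u_0)$ is the trace of $J$ on its unstable subspace. Compute it in an $L^2$-orthonormal basis, in the manner of [Ru82]. Then $\chi(u_0)\le\mathrm{Tr}\,(C\Lambda-\alpha(u_0)A)^+$, so

$$\chi(u_0)\le C\Lambda K^3,\qquad \chi(u_L)\le C\Lambda^{5/2}\alpha_*^{-3/2}.$$

The upper bounds in (b) and (c) are (2.3). By (2.3) and concavity it suffices to treat $s>0$ in (a), (b), (c).

(a) The energy balance is

$$X\cdot\partial_u\,\frac{\|u\|_0^2}{2\mathcal S}=\frac{(\varphi,u)}{\mathcal S}-\alpha\le\alpha_*-\alpha . \tag{6.6}$$

For $z\ge0$ take the test function $g=\exp(z\mathcal K\|u\|_0^2/2\mathcal S)$. By (1.3),

$$e(z\sigma)\le\sup\,(Lg+z\sigma g)/g\le z(s_*+C\Lambda K^2)+O(\varepsilon).$$

Let $\varepsilon\to0$ and then $z\to\infty$.

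(b) For $z\le0$ use Jensen's inequality $e(z\sigma)\ge z\mu(\sigma)$. For $z\ge0$ use Lemma 7 at $u_L$. Then apply Lemma 2 with $s_1=\sigma_+$ and $s_2=s_*$.

(c) Since $\sigma$ is odd, one of $\pm u_E$ has $\sigma\le0$. Apply Lemma 7 to that point and to $u_L$, and then Lemma 2.

(d) By (2.2) we may assume $z\ge-1$. For $z\ge0$ the upper bound follows by integrating (6.6) in time. For $-1\le z\le0$ it follows from $Z_\tau(-1)=1$ and Hölder's inequality.

For the lower bound let $r$ be small. By (6.5), data within $L^2$-distance $re^{-C\Lambda\tau}$ of $u_0$ stay within distance $r$ up to time $\tau$. Their measure is at least a constant times $e^{-C\Lambda d\tau}$. Letting $\tau\to\infty$ and then $r\to0$,

$$\liminf\tau^{-1}\log Z_\tau(z)\ge z\sigma(u_0)-C\Lambda d .$$

Take $u_0=u_L$ for $z\ge0$, and $u_0=u_E$ for $z\le0$. ∎

## §7. Space–time intermittency and its observability.

Let $V_0\subset V$ be a cube of side $L_0<2\pi$. Following (6.1) of [Ga00], restrict the integrals in (1.2) to $V_0$:

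$$\alpha^0(u)=\frac{\int_{V_0}(\varphi-R\,u\cdot\partial u)\cdot Au\,dx}{\int_{V_0}|Au|^2\,dx}.$$

This is an odd smooth function on $\mathcal M_K$, because a nonzero trigonometric polynomial cannot vanish on $V_0$. Let $\zeta^0=\zeta^{\alpha^0}$ be its rate function.

In [Ga00] the local entropy creation is $\mathcal K_0\alpha^0$, with $\mathcal K_0\propto L_0^3\,\mathcal K$. The proposed local fluctuation relation is

$$\zeta^0(s)-\zeta^0(-s)=\vartheta\,\mathcal K_0\,s, \tag{7.1}$$

with the same factor $\vartheta$ as in the global relation. In our setting that factor is $1$, by (2.3).

**Theorem 3** *(failure of the local relation):*

*(a) Under the assumptions of Theorem 1(b), for every real $s$ and every $\delta,\tau>0$,*

$$\mathbf P\big(|\alpha^0_\tau-s|<\delta\big)=e^{-o(\mathcal K)} .$$

*(b) Let $F=\sin2jx_2$. For almost every cube $V_0$ there is $c(V_0)>0$ such that, whenever (6.2) holds and $|s|<c(V_0)R\sqrt{\mathcal S}$,*

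$$-Ck_\nu^2K^3\le\liminf_{\varepsilon\to0}\zeta^0(s)\le\limsup_{\varepsilon\to0}\zeta^0(s)\le0 .$$

*Proof.* (a) Let $H_{K_0}$ contain $\varphi$, and consider the connected set $\{w\in H_{K_0}:0<\|w\|_1^2<\mathcal S\}$. On it $\alpha^0$ is continuous, and $\alpha^0(tA^{-1}\varphi)\to\pm\infty$ as $t\to0^\pm$. So $\alpha^0(w)=s$ for some $w$ in this set.

Let $w_n$ be smooth velocity fields supported outside $V_0$, with $\|w_n\|_1=1$ and $\|w_n\|_2\to\infty$. They are obtained by rescaling a compactly supported curl. Choose $t_n>0$ so that $v_n=w+t_nw_n\in\mathcal M$. Then $t_n\ge\sqrt{\mathcal S}-\|w\|_1$, so $\|v_n\|_2\to\infty$, and $\alpha(v_n)\to0$ by (1.3).

On the other hand $\alpha^0(v_n)=s$. The event therefore contains a neighborhood of each constant pattern $v_n$. Since $\mathcal J(v_n)\to0$, the claim follows from (3.1).

(b) Lemma 7 at $\pm u_E$, together with Lemma 2, gives the bound for $|s|<|\alpha^0(u_E)|$. It remains to estimate this number.

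Here $Au_E=(j^2+1)u_E$. With $U=(0,-\partial_3\psi,\partial_2\psi)$, the numerator of $\alpha^0(u_E)$ is

$$-\tfrac12(j^2+1)\,R\rho^3\int_{V_0}U\cdot\partial|U|^2\,dx .$$

The integrand is not identically zero, since $|U|=|\sin jx_2|$ varies along the streamlines in the plane $x_3=0$. The integral is thus a nonzero analytic function of the center and side of $V_0$, and it vanishes only on a null set. The denominator is at most $C\mathcal S$, and the choice of the larger root gives $\rho^2\|\Delta\psi\|_0^2\ge\mathcal S/2$. Hence $|\alpha^0(u_E)|\ge c(V_0)R\sqrt{\mathcal S}$. ∎

By (6.2) the interval in (b) contains $s=\pm1$ for large $R$. So (7.1) fails, for any fixed $\vartheta>0$ and almost any fixed cube, once $R$ and $K/k_\nu$ are large.

We can now say which fluctuations are observable in these stationary states, taking the mean viscosity to be $1$.

(1) A reversal of the whole fluid lasting a time $\tau$ has frequency $e^{-\mathcal K\tau(1+o(1))}$, as predicted in [Ga00]. In the regime of Theorem 1(b) this holds for arbitrarily short $\tau$.

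(2) Attainable fluctuations with $p>0$, $p\ne1$, are not suppressed on the scale $\mathcal K$. This contrasts with the quadratic maximum of curvature $\sim\mathcal K$ envisaged, for two dimensions, in [Ga17]. For parallel forces and $p>1$, the zero noise rate even stays bounded as the cut-off is removed.

(3) The value $p=-1$ occurs in a subvolume far more often than the rate $e^{-\mathcal K_0\tau}$ used in (6.6) of [Ga00]. It does not signal antidissipative motion. By Theorems 1(a) and 3(a), even conditionally on this event, $\mathcal J\to0$ in probability. The reason is that (1.1) has a single viscosity for the whole container.

We close with the limits of these results. Theorem 1(b),(c) requires $K^{-5}\ll\varepsilon\ll K^{-3}$. The zero noise statements require parallel or balanced forces. At $\varepsilon=0$ we treat uniformly distributed initial data only. If the noiseless flow has an SRB state on a smaller attracting set, its rate function may differ from (6.4). The equivalence of (1.1) with the irreversible equation is neither used nor proved.

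## References.

[Be93] Beckner, W.: *Sharp Sobolev inequalities on the sphere and the Moser–Trudinger inequality*, Annals of Mathematics, **138**, 213–242, 1993.

[CD25] Costa, G., Dubrulle, B.: *Numerical investigations around the Gallavotti–Cohen fluctuation theorem on log-lattices*, arXiv:2508.17943.

[ES94] Evans, D.J., Searles, D.J.: *Equilibrium microstates which generate second law violating steady states*, Physical Review E, **50**, 1645–1648, 1994.

[Ga97] Gallavotti, G.: *Dynamical ensembles equivalence in fluid mechanics*, Physica D, **105**, 163–184, 1997.

[Ga99a] Gallavotti, G.: *Fluctuation patterns and conditional reversibility in nonequilibrium systems*, Annales de l'Institut H. Poincaré, **70**, 429–443, 1999.

[Ga99b] Gallavotti, G.: *A local fluctuation theorem*, Physica A, **263**, 39–50, 1999.

[Ga00] Gallavotti, G.: *Fluctuations and entropy driven space–time intermittency in Navier–Stokes fluids*, arXiv:nlin/0001021.

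[Ga17] Gallavotti, G.: *Reversible viscosity and Navier–Stokes fluids*, arXiv:1711.05684.

[Ga25] Gallavotti, G.: *Nonequilibrium and Irreversibility*, arXiv:2501.12426.

[GC95] Gallavotti, G., Cohen, E.G.D.: *Dynamical ensembles in stationary states*, Journal of Statistical Physics, **80**, 931–970, 1995.

[Ge98] Gentile, G.: *Large deviation rule for Anosov flows*, Forum Mathematicum, **10**, 89–118, 1998.

[GRS04] Gallavotti, G., Rondoni, L., Segre, E.: *Lyapunov spectra and nonequilibrium ensembles equivalence in 2D fluid mechanics*, Physica D, **187**, 338–357, 2004.

[Ki81] Kifer, Y.: *The exit problem for small random perturbations of dynamical systems with a hyperbolic fixed point*, Israel Journal of Mathematics, **40**, 74–96, 1981.

[Ki90] Kifer, Y.: *Principal eigenvalues, topological pressure, and stochastic stability of equilibrium states*, Israel Journal of Mathematics, **70**, 1–47, 1990.

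[Ku07] Kurchan, J.: *Gallavotti–Cohen theorem, chaotic hypothesis and the zero-noise limit*, Journal of Statistical Physics, **128**, 1307–1320, 2007.

[MBCGL22] Margazoglou, G., Biferale, L., Cencini, M., Gallavotti, G., Lucarini, V.: *Non-equilibrium ensembles for the three-dimensional Navier–Stokes equations*, Physical Review E, **105**, 065110, 2022.

[MRV01] Maes, C., Redig, F., Verschuere, M.: *From global to local fluctuation theorems*, arXiv:cond-mat/0106639.

[Na58] Nash, J.: *Continuity of solutions of parabolic and elliptic equations*, American Journal of Mathematics, **80**, 931–954, 1958.

[Ra20] Raquépas, R.: *The large-time and vanishing-noise limits for entropy production in nondegenerate diffusions*, arXiv:2004.12015.

[Ru82] Ruelle, D.: *Large volume limit of the distribution of characteristic exponents in turbulence*, Communications in Mathematical Physics, **87**, 287–302, 1982.

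[SES12] Speck, T., Engel, A., Seifert, U.: *Large deviation function for the entropy production: optimal trajectory and role of fluctuations*, arXiv:1210.3042.
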